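\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tZ}{\widetilde{\mathcal Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Semigeostrophic limit of the rotating shallow water equations in a basin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the semigeostrophic theory of coastal currents and nonlinear Kelvin waves. In any smooth bounded basin, boundary currents of amplitude $O(1)$ that satisfy Ripa's condition are stable limits of the rotating shallow water equations as the deformation radius tends to zero. The limit system is locally well posed for smooth, non-analytic data. In particular, the large-amplitude Kelvin waves found formally by Bennett [J. Phys. Oceanogr., 3 (1973), pp.~57--60] are valid up to their breaking time when the depth at the coast is positive and less than four times the offshore depth. Beyond the ratio four, the uniform wave along a straight coast is nonlinearly unstable.
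\end{abstract}

\maketitle

\section{Introduction}

The rotating shallow water equations describe a thin layer of inviscid fluid subject to gravity and to the Coriolis force. They contain an intrinsic length, the Rossby deformation radius $L_D=\sqrt{g_*h_*}/f$, where $g_*$ is the (reduced) gravity, $h_*$ the depth at rest and $f$ the Coriolis parameter. For the internal motions of the ocean, $L_D$ is a few tens of kilometres. In a basin of size $L$ one therefore has
$$\eps=L_D/L\ll1 .$$
A coast then acts as a wave guide. It carries Kelvin waves and boundary currents, which are confined to a strip of width $L_D$ and may change the depth of the layer by a factor of order one.

Our aim is to describe these flows rigorously. Let $\Omega\subset\R^2$ be a smooth bounded domain, with boundary $\Gamma$ and inward unit normal $n$. In dimensionless form, the depth $h$ and the velocity $u$ solve
\begin{equation}\label{RSW}
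\left\{
\begin{aligned}
&\pa_th+\dv(hu)=0,\\
&\pa_tu+u\cdot\na u+\eps^{-1}u^\perp+\na h=0,\\
&u\cdot n|_\Gamma=0,
\end{aligned}\right.
\end{equation}
where $u^\perp=(-u_2,u_1)$. The potential vorticity
$$q=\frac{1+\eps\curl u}{h}$$
is transported by the flow.

\medskip
Oceanographers treat the coastal strip by the \emph{semigeostrophic} approximation: the alongshore velocity is in geostrophic balance, while the alongshore momentum equation keeps all its inertial terms. For uniform $q$, this gives Bennett's theory of large-amplitude Kelvin waves \cite{Ben}. The same approximation underlies Gill's rotating hydraulics \cite{Gill} and Stern's theory of coastal fronts \cite{Stern}; see the book \cite{PW}. Stability criteria for steady currents go back to Ripa \cite{Ripa}. The role of lateral walls in balanced models is discussed, at a formal or linear level, in \cite{RS,Ven,Cal}.

Much of the mathematical work on fast rotation concerns the quasi-geostrophic regime, in which the variations of the depth are small. We refer to Schochet \cite{Sch87} for bounded domains and to Embid and Majda \cite{EM} for periodic ones. Other scalings are treated, without boundaries, in \cite{CT,CS,DDM}. For the isotropic semigeostrophic shallow water system, weak solutions in dual variables were built by Cullen and Gangbo \cite{CG}. Brenier and Cullen \cite{BC} derived the semigeostrophic equations in a vertical slice from the Boussinesq system, in a setting where the velocity does not vary along the front. None of these results allows a boundary layer of amplitude $O(1)$, in which $\na u$ is of size $\eps^{-1}$.

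\medskip
We prove here that the coastal semigeostrophic system is well posed and that it governs the limit $\eps\to0$ of \eqref{RSW}. To our knowledge, no such convergence theorem was available, even for Bennett's waves along a straight coast. Our results allow curved coasts and non-uniform potential vorticity.

\section{Main results and method of proof}

Let $s$ be the arclength on $\Gamma$, $\tau$ the unit tangent such that $n=\tau^\perp$, $\kappa$ the curvature, and $d$ the distance to $\Gamma$. In a collar of $\Gamma$ we use the coordinates $s$ and $z=d/\eps$, with metric factor $g=1-\eps\kappa z$. We fix a smooth cut-off $\chi(d)\in[0,1]$, supported in the collar and equal to $1$ near $\Gamma$.

We describe the potential vorticity through a transported label: $q=Q(\psi)$. Here $Q$ is a fixed smooth positive function on $\R$ with $Q=1$ on $[\frac12,\infty)$. Write
$$h=H,\qquad u=U\tau+\eps Wn,\qquad \psi=\Psi,$$
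where $V=(H,U,W,\Psi)$ depends on $(t,s,z)$. The momentum equation reads $\pa_tu+\eps^{-1}qhu^\perp+\na B=0$, with $B=H+\frac12(U^2+\eps^2W^2)$. We are thus led to the system $F^\eps(V)=0$, where
\begin{equation}\label{F}
\begin{aligned}
F_1^\eps&=\Psi_t+g^{-1}U\Psi_s+W\Psi_z,&\quad
F_2^\eps&=U_t-Q(\Psi)HW+g^{-1}B_s,\\
F_3^\eps&=\eps^2W_t+Q(\Psi)HU+B_z,&
F_4^\eps&=Q(\Psi)H-1+g^{-1}\big((gU)_z-\eps^2W_s\big).
\end{aligned}
\end{equation}
The mass equation is a consequence of these four; see \eqref{mass}. For $\eps=0$ they are equivalent to the semigeostrophic system
\begin{equation}\label{SG}
\left\{
\begin{aligned}
&H_t+(HU)_s+(HW)_z=0,\\
&U_t+UU_s+WU_z-W+H_s=0,\\
&U+H_z=0,
\end{aligned}\right.
\end{equation}
together with $1-U_z=Q(\Psi)H$ and the transport of $\Psi$.

Let $\cS$ be the space of smooth functions on $[0,T]\times\Gamma\times[0,\infty)$ which, with all their derivatives, decay faster than any power of $z$. Set $V_\infty=(1,0,0,2)$. A \emph{coastal current} is a solution of $F^0(V)=0$ such that
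\begin{equation}\label{class}
V-V_\infty\in\cS,\qquad H>0,\qquad W|_{z=0}=\Psi|_{z=0}=0,\qquad \Psi_z>0\ \text{ on }\ \Sigma:=\{\Psi\le1\}.
\end{equation}
It satisfies \emph{Ripa's condition} if there are a smooth function $c(t,s)$ and $\delta>0$ such that, everywhere,
\begin{equation}\label{R}\tag{R}
H-(U-c)^2\ge\delta,\qquad (c-U)\,Q'(\Psi)\ge\delta\,|Q'(\Psi)| .
\end{equation}
This is a strict form of the criterion of \cite{Ripa}, imposed on each section across the current. The second inequality is void when $Q\equiv1$.

\begin{theorem}\label{thWP}
Let $H^{in},\Psi^{in}$ be functions of $(s,z)$ with the properties \eqref{class}, such that $1+H^{in}_{zz}=Q(\Psi^{in})H^{in}$. Assume that \eqref{R} holds with $U^{in}=-H^{in}_z$. Then, for some $T>0$, there is a unique coastal current on $[0,T]$ that satisfies \eqref{R} and has these initial values.
\end{theorem}

We call initial data for \eqref{RSW} \emph{compatible} if the values of $\pa_t^ku\cdot n$ at $t=0$, computed from the equations, vanish on $\Gamma$ for $0\le k\le4$. To a coastal current we associate the following functions on $\Omega$, the profiles being evaluated at $(t,s,d/\eps)$:
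$$\bar h=1+\chi(H-1),\qquad \bar u=\chi(U\tau+\eps Wn),\qquad \bar\psi=2+\chi(\Psi-2).$$
Our main result is the following.

\begin{theorem}\label{thmain}
There is an absolute constant $N_0$ with the following property. Let $V$ be a coastal current on $[0,T]$ satisfying \eqref{R}, and let $N\ge N_0$. There are $\eps_0,C>0$ and smooth compatible data $(h^{in}_\eps,u^{in}_\eps)$, $0<\eps\le\eps_0$, such that, for all compatible data with
$$\|(h,u)|_{t=0}-(h^{in}_\eps,u^{in}_\eps)\|_{H^5(\Omega)}\le\eps^N,$$
the solution of \eqref{RSW} exists in $C([0,T];H^5(\Omega))$ and satisfies, on $[0,T]\times\Omega$,
$$|h-\bar h|+|u-\bar u|+|q-Q(\bar\psi)|\le C\eps,\qquad \chi\,|(u-\bar u)\cdot n|\le C\eps^2 .$$
\end{theorem}

\begin{corollary}[Kelvin waves]\label{cor}
Let $a_0\in C^\infty(\Gamma)$ with $-1<a_0<3$. Let $a$ solve
$$a_t+(1+a)a_s=0,\qquad a|_{t=0}=a_0,$$
and let $T$ be smaller than the breaking time $1/\max(-a_0')$. Then the conclusion of Theorem \ref{thmain} holds on $[0,T]$ with $Q\equiv1$ and
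$$H=1+ae^{-z},\qquad U=ae^{-z},\qquad W=\frac{aa_s(e^{-2z}-e^{-z})}{1+ae^{-z}} .$$
\end{corollary}

\begin{proof}
The equations $F_2^0=F_3^0=F_4^0=0$ are checked directly. Transport the initial function $z$ by $(U,W)$. The result vanishes at $z=0$ and has a positive $z$-derivative there. Composing it with a suitable nondecreasing function gives a label $\Psi$ as in \eqref{class}.

Take $c=\sqrt{1+a}-1$. Then $|c|<1$ and $(a-c)^2=(1+a)c^2<1+a$. The concave function $U\mapsto1+U-(U-c)^2$ is thus positive between $0$ and $a$, which gives \eqref{R}.
\end{proof}

The bound $a>-1$ says that the depth is positive. The bound $a<3$ is the true stability threshold.

\begin{theorem}\label{thinst}
Let $a>3$ be constant, $\eps=1$, and $(h_K,u_K)=(1+ae^{-x_2},ae^{-x_2}e_1)$. There are a half-cylinder $\Pi=(\R/L\mathbb Z)\times(0,\infty)$ and $\delta_0,C>0$ such that, for every small $\theta>0$, system \eqref{RSW} has a classical solution on $[0,T_\theta]\times\Pi$, with $T_\theta\le C|\log\theta|$ and
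$$\|(h-h_K,u-u_K)(0)\|_{H^5(\Pi)}\le C\theta,\qquad \|(h-h_K,u-u_K)(T_\theta)\|_{L^\infty(\Pi)}\ge\delta_0 .$$
\end{theorem}

After rescaling $(t,x)$ by $\eps$, this says that perturbations of size $\eps^N$, with $N$ arbitrary, reach size $\delta_0$ in a time $O(\eps|\log\eps|)$.

\begin{remark}
The data of Theorem \ref{thWP} are determined by $\Psi^{in}$ and $a_0=U^{in}|_{z=0}$, through a linear differential equation in $z$. Large variations of $q$ are allowed. For instance, take any nonincreasing $Q$ and $0<a_0<3$. If the strip $\{\Psi^{in}\le1\}$ is thin, then $(H^{in},U^{in})$ is uniformly close to the Kelvin profile, and \eqref{R} holds with $c=\sqrt{1+a_0}-1$.
\end{remark}

There are two difficulties. First, $W$ costs one derivative in $s$, as in the hydrostatic Euler equations. For the latter, the loss is overcome under a Rayleigh condition \cite{Gre99,Bre,MW}. Like Brenier \cite{Bre}, we use a transported quantity as transverse coordinate. System \eqref{SG} then becomes a conservation law with values in a Banach space. Its Jacobian is symmetric for a signed measure with an atom at the wall, and \eqref{R} yields a symmetrizer. Wall terms of this kind are known in the physical literature \cite{RS,Cal}.

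Second, the usual energy estimate for \eqref{RSW} around the current allows a growth $e^{Ct/\eps}$. We combine an approximate solution of high order, a modulated linearized energy and conormal derivatives. This scheme was used by G\'erard-Varet, Han-Kwan and Rousset \cite{GHR} for large density layers in a plasma; see also \cite{Gre00}. Here the velocity itself has a layer. Our energy is a time-dependent, localized version of Ripa's combination of energy, momentum and a Casimir.

\medskip
For fixed $\eps$, \eqref{RSW} is the isentropic Euler system with a linear term of order zero. We use its classical local theory \cite{Sch86,Gues} in the following form. Compatible $H^5$ data with $\inf h>0$ give a unique solution in $\bigcap_{j\le5}C^j_tH_x^{5-j}$. This solution continues as long as its $H^3$ norm is bounded and $h$ is bounded away from zero.

Section \ref{secconst} proves Theorem \ref{thWP} and builds the approximate solutions. Section \ref{secstab} proves their stability, and hence Theorem \ref{thmain}. Theorem \ref{thinst} is proved in Section \ref{secfur}.

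\section{Construction of the coastal approximation}\label{secconst}

Given a coastal current $V_0=V$, we look for
\begin{equation}\label{ansatz}
\begin{gathered}
(H_a,U_a,W_a,\Psi_a)=V_\infty+\chi\Big(\sum_{j=0}^J\eps^jV_j(t,s,d/\eps)-V_\infty\Big),\\
h_a=H_a,\qquad u_a=U_a\tau+\eps W_an,\qquad\psi_a=\Psi_a .
\end{gathered}
\end{equation}
The residuals are
\begin{align*}
R_1&=\pa_th_a+\dv(h_au_a),& R_2&=\pa_tu_a+u_a\cdot\na u_a+\eps^{-1}u_a^\perp+\na h_a,\\
R_3&=\pa_t\psi_a+u_a\cdot\na\psi_a,& R_4&=Q(\psi_a)h_a-1-\eps\curl u_a .
\end{align*}

\begin{theorem}\label{thapp}
Let $V$ be a coastal current on $[0,T]$ satisfying \eqref{R}, and let $N\ge1$. There are $J$ and $V_1,\dots,V_J\in\cS$ such that, for small $\eps$:

{\bf i)} $W_j=\Psi_j=0$ at $z=0$, and $\Psi_j=0$ at $t=0$, for $j\ge1$;

{\bf ii)} $|R_1|+\dots+|R_4|\le\eps^N$ on $[0,T]\times\Omega$;

{\bf iii)} there are smooth compatible data with $\|(h^{in}_\eps,u^{in}_\eps)-(h_a,u_a)|_{t=0}\|_{H^5}\le\eps^N$.
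\end{theorem}

This section contains the proofs of Theorems \ref{thWP} and \ref{thapp}.

\subsection{Reduction to a conservation law}

For a coastal current and $\lambda\in[0,1]$, define $Y(t,s,\lambda)$ by $\Psi(t,s,Y)=\lambda$. Then $\Sigma=\{0\le z\le Y(t,s,1)\}$. We regard $H$ and $U$ as functions of $\lambda$, and we set
$$M=Y-U,\qquad \sigma(\lambda)=1/Q(\lambda).$$
The equations $F^0_3=F^0_4=0$ read $H_z=-U$, $U_z=1-QH$. Where $\Psi\ge\frac12$, they and the decay at infinity force $H-1=U$ to be a multiple of $e^{-z}$. Hence, for each $(t,s)$,
\begin{equation}\label{BVP}
HY_\lambda=\sigma M_\lambda,\qquad H_\lambda=(M-Y)Y_\lambda,\qquad Y(0)=0,\qquad H(1)=1+Y(1)-M(1).
\end{equation}

We write $C^k$ for $C^k([0,1])$. Let $\cO$ be the set of $M\in C^1$ with $M_\lambda>0$ for which \eqref{BVP} has a $C^1$ solution with $H>0$. Introduce
$$\nu=-\sigma'(\lambda)\,d\lambda-\sigma(0)\,\delta_{\lambda=0},\qquad \cH=L^2([0,1],|\nu|),\qquad\langle\xi,\tilde\xi\rangle_\nu=\int\xi\tilde\xi\,d\nu .$$

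\begin{lemma}\label{lemflux}
The set $\cO$ is open in $C^1$. For $M\in\cO$ the solution $(Y,H)$ is unique, and it depends analytically on $M$. With $U=Y-M$, the map $\cB(M)=H+\frac12U^2$ has differential
$$A:=D\cB(M)=-U+K .$$
Here $K\xi=\vartheta$ is defined by
\begin{equation}\label{K}
\vartheta_\lambda=QY_\lambda p,\qquad p_\lambda=Y_\lambda\vartheta+\sigma'\xi,\qquad p(0)=\sigma(0)\xi(0),\qquad p(1)=-\vartheta(1).
\end{equation}
The operator $K$ is bounded from $\cH$ to $C^1$, analytic in $M$, and symmetric for $\langle\cdot,\cdot\rangle_\nu$.
\end{lemma}

\begin{proof}
For two solutions of \eqref{K}, integration of $(p\tilde\vartheta)_\lambda$ gives
\begin{equation}\label{Ksym}
\langle\xi,\tilde\vartheta\rangle_\nu=\vartheta(1)\tilde\vartheta(1)+\int_0^1(\vartheta\tilde\vartheta+Qp\tilde p)\,Y_\lambda\,d\lambda .
\end{equation}
In particular $\xi=0$ implies $\vartheta=p=0$. The linear boundary value problem \eqref{K} is therefore uniquely solvable, and $K$ is bounded and symmetric. It depends analytically on the coefficient $Y_\lambda\in C^0$.

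We solve \eqref{BVP} by shooting from $\lambda=1$, with $H(1)=1+\alpha$ and $Y(1)=M(1)+\alpha$. With $\rho=\sigma M_\lambda>0$, the equations are $Y_\lambda=\rho/H$ and $(H^2/2)_\lambda=(M-Y)\rho$. If $\alpha_1>\alpha_2$, the differences $Y_1-Y_2$ and $H_1^2-H_2^2$ are positive at $\lambda=1$. While they are positive, they increase as $\lambda$ decreases. Hence $Y_1(0)>Y_2(0)$, which proves uniqueness.

The solution of the shooting problem is analytic in $(M,\alpha)\in C^1\times\R$. Let $(\zeta,\dot H)$ be the variation of $(Y,H)$ produced by a variation $(\xi,\dot\alpha)$ of $(M,\alpha)$. Set
$$\vartheta=\dot H+U\zeta,\qquad p=\sigma\xi-H\zeta .$$
The variation of $B=H+\frac12U^2$ is $\vartheta-U\xi$. Differentiating the relations $B_\lambda=-UM_\lambda$ and $HY_\lambda=\sigma M_\lambda$, we get
$$\vartheta_\lambda=Y_\lambda\xi-M_\lambda\zeta,\qquad \sigma\xi_\lambda=Y_\lambda\vartheta+(H\zeta)_\lambda .$$
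These are the differential equations in \eqref{K}. At $\lambda=1$ we have $\dot H=\zeta-\xi=\dot\alpha$ and $H=1+U$, so that $p(1)=-\vartheta(1)$. The condition on $p(0)$ is equivalent to $\zeta(0)=0$.

If $\xi=0$ and $\zeta(0)=0$, it follows that $p=0$, hence $\zeta=0$ and $\dot\alpha=0$. Thus $\pa_\alpha Y(0)\neq0$, and the implicit function theorem gives the remaining claims.
\end{proof}

Conversely, let $M(t,s,\lambda)$ be any smooth function with $M(t,s,\cdot)\in\cO$. On $\Sigma=\{0\le z\le Y(1)\}$, define $\Psi$ as the inverse of $Y$, regard $H,U$ as functions of $z$, and put $W=Y_t+UY_s$. Extend $H,U$ by $H-1=U=(H(1)-1)e^{Y(1)-z}$. This extension is smooth, because the same formula holds for $Y(\frac12)\le z\le Y(1)$. We call this the \emph{reconstruction} of $M$. It satisfies $F_3^0=F_4^0=0$ everywhere, with $Q(\Psi)=1$ outside $\Sigma$. Moreover
\begin{equation}\label{recon}
F_1^0=0,\qquad F_2^0=-\big(M_t-\pa_s\cB(M)\big)\big|_{\lambda=\Psi}\qquad\text{on }\Sigma .
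\end{equation}
Indeed, with Eulerian derivatives of $U$ and $B$ on the right-hand sides,
$$M_t=-U_t+QHY_t,\qquad\pa_s\cB(M)=B_s-QHUY_s .$$
In particular every coastal current solves
\begin{equation}\label{CL}
M_t=\pa_s\cB(M).
\end{equation}

\subsection{The symmetrizer}

For $z\ge Y(1)$ we have $H=1+U$, with $U$ between $0$ and $U(1)$. By concavity, \eqref{R} is equivalent to the same inequalities for $\lambda\in[0,1]$, together with $1-c^2\ge\delta$. Up to decreasing $\delta$, it is thus an open condition on $M\in\cO$.

\begin{lemma}\label{lemsym}
Under \eqref{R}, we have $\langle\xi,(c+A)\xi\rangle_\nu\ge c_0\|\xi\|_\cH^2$. The constant $c_0>0$ depends only on $Q$, $\delta$ and upper bounds for $H$ and $1/Y_\lambda$.
\end{lemma}

\begin{proof}
We use the variable $z\in[0,\infty)$. Write $q=Q(\Psi)$ and $w=c-U$, so that $w_z=qH-1$. Extend the solution of \eqref{K} by $\vartheta=-p=\vartheta(1)e^{Y(1)-z}$. Where $q_z\ne0$, set $y=\xi/q-p$. Then
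$$p_z=\vartheta-\frac{q_z}q(p+y),$$
and \eqref{Ksym} gives
$$I:=\langle\xi,(c+A)\xi\rangle_\nu=\int_0^\infty\big(wq_z(p+y)^2+\vartheta^2+qp^2\big)dz-(wqp^2)(0).$$
The boundary term is
$$-(wqp^2)(0)=\int_0^\infty(wqp^2)_z\,dz=\int_0^\infty\big((qH-1)qp^2+wq_zp^2+2wqp\vartheta-2wq_zp(p+y)\big)dz .$$
Therefore
$$I=\int_0^\infty\big(H(qp)^2+2w(qp)\vartheta+\vartheta^2+wq_zy^2\big)dz .$$
By \eqref{R}, $I$ controls $\int(p^2+\vartheta^2+|q_z|y^2)$. Hence it controls $\int|q_z|\xi^2$ and $\int p_z^2$, and then $\xi(0)^2=q(0)^2p(0)^2$.
\end{proof}

Suppose now that $M=M(t,s)$ satisfies \eqref{R}, and that
\begin{equation}\label{linvisc}
\xi_t=A\xi_s+\gamma\xi_{ss}+f,\qquad 0\le\gamma\le1 .
\end{equation}
The operators $c+A$ and $(c+A)A$ are both $\nu$-symmetric. Integrating by parts in $s$ and using Lemma \ref{lemsym} for the viscous term, we obtain
\begin{equation}\label{estH}
\frac d{dt}\int_\Gamma\langle\xi,(c+A)\xi\rangle_\nu\,ds\le C\big(\|\xi\|^2_{L^2(\Gamma;\cH)}+\|f\|_{L^2(\Gamma;\cH)}^2\big).
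\end{equation}
The constant involves only first derivatives of $c$ and $A$ in $(t,s)$, and does not depend on $\gamma$. This estimate gives no information where $Q'=0$. We complement it by writing \eqref{linvisc} as
\begin{equation}\label{estC}
\begin{aligned}
(\pa_t+U\pa_s-\gamma\pa_s^2)\,\xi&=K\xi_s+f,\\
(\pa_t+U\pa_s-\gamma\pa_s^2)\,\xi_\lambda&=-U_\lambda\xi_s+(K\xi_s+f)_\lambda,
\end{aligned}
\end{equation}
where the maximum principle applies for each fixed $\lambda$.

\subsection{Well-posedness of the limit system}

\begin{proof}[Proof of Theorem \ref{thWP}]
The data define a smooth map $M^{in}:\Gamma\to\cO$. By analyticity and compactness of $\Gamma$, there is $r_0>0$ with the following property. Whenever $\|M-M^{in}(s)\|_{C^1}\le r_0$, we have $M\in\cO$, each differential of $Y,H,K$ is bounded, and Lemma \ref{lemsym} holds uniformly with the initial function $c(s)$.

For $\gamma>0$, the semilinear heat equation
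$$M_t=\pa_s\cB(M)+\gamma M_{ss},\qquad M|_{t=0}=M^{in},$$
is solved by a fixed point in $C^k(\Gamma;C^1)$, for every $k$. The solution continues as long as it stays in the above neighbourhood. For $j\ge4$ set
$$|M|_j=\sum_{i\le j}\|\pa_s^iM\|_{C(\Gamma;C^1)}+\|\pa_s^{j+1}M\|_{C(\Gamma;C^0)}+\sum_{i\le j+3}\|\pa_s^iM\|_{L^2(\Gamma;\cH)} .$$
For $i\le j+3$, the function $\xi=\pa_s^iM$ solves \eqref{linvisc}, where $f$ is a sum of terms
$$\big(D^{l-1}A(M)[\pa_s^{i_2}M,\dots,\pa_s^{i_l}M]\big)\,\pa_s^{i_1}M,\qquad i\ge i_1\ge\dots\ge i_l\ge1,\quad i_1+\dots+i_l=i+1 .$$
We have $i_2\le(j+4)/2$, hence $i_2\le j':=\max(4,j-1)$. Since $A=-U+K$, the operator in parentheses is bounded on each of $C^1$, $C^0$ and $\cH$, by a constant $C(|M|_{j'})$.

We apply \eqref{estH} for $i\le j+3$, the first line of \eqref{estC} for $i\le j+1$, and the second line for $i\le j$. For $i\le j+1$, the Sobolev inequality in $s$ gives $\|K\xi_s\|_{C(\Gamma;C^1)}\le C|M|_j$. Therefore
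$$|M(t)|_j^2\le C|M^{in}|_j^2+\int_0^tC(|M|_{j'})\,|M|_j^2\,dt',\qquad t\le1 .$$
We also have $\|M_t\|_{C(\Gamma;C^1)}\le C(|M|_4)$. The case $j=4$ thus gives a time $T$, independent of $\gamma$, on which $|M|_4$ is bounded and $M$ stays in the neighbourhood. For $j\ge5$ the inequality is linear in $|M|_j^2$, so all these norms are bounded on $[0,T]$.

For the regularity in $\lambda$, note that $\rho=\sigma M_\lambda$ solves $\rho_t+(U\rho)_s=\gamma\rho_{ss}$. Suppose that all $s$-derivatives of $M,Y,H$ are bounded in $C^k$. The maximum principle gives the same for $\rho$, and \eqref{BVP} then gives bounds for $M,Y,H$ in $C^{k+1}$. By Ascoli's theorem, we may let $\gamma\to0$ and obtain a smooth solution of \eqref{CL}.

Take its reconstruction. Define $W$ everywhere by $F_2^0=0$, and then $\Psi$ by transport of $\Psi^{in}$. By \eqref{recon}, these agree with the reconstruction on $\Sigma$, which is invariant under the flow. This yields a coastal current satisfying \eqref{R}.

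For uniqueness, let two solutions $M_1,M_2$ agree at time $t_0$. For $t$ near $t_0$, the difference $\xi$ solves $\xi_t=\pa_s(\bar A\xi)$, where $\bar A=-\bar U+\bar K$ is the mean of $A$ on the segment $[M_1,M_2]$. Estimate \eqref{estH} holds for $\bar A$ and gives $\xi=0$ in $\cH$. Then $\bar K\xi=0$, so $\xi_t+(\bar U\xi)_s=0$ and $\xi=0$. Finally, $M$ determines $H,U,W$, and hence $\Psi$.
\end{proof}

\subsection{Higher order profiles}

Let $\mathcal L=(\mathcal L_1,\dots,\mathcal L_4)$ be the linearization of $F^0$ at a coastal current satisfying \eqref{R} on $[0,T]$.

\begin{lemma}\label{lemlin}
Let $f_1,\dots,f_4\in\cS$ with $f_1|_{z=0}=0$. There is $\dot V\in\cS$ with $\mathcal L\dot V=f$, such that $\dot W=\dot\Psi=0$ at $z=0$ and $\dot\Psi=0$ at $t=0$.
\end{lemma}

\begin{proof}
First take $\dot\Psi=0$. Since $F_3^0-UF_4^0=U+H_z$, the last two equations become
$$\dot U+\dot H_z=f_3-Uf_4,\qquad Q(\Psi)\dot H+\dot U_z=f_4 .$$
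The operator $-\pa_z^2+Q(\Psi)$ is coercive and has constant coefficients for large $z$. Hence this system has a solution in $\cS$ with $\dot H|_{z=0}=0$. Choose $\dot W\in\cS$ equal to $(f_1-\dot U\Psi_s)/\Psi_z$ on $\Sigma$. It vanishes at $z=0$. After subtracting this $\dot V$, we may assume that $f_3=f_4=0$, and that $f_1=0$ on $\Sigma$.

Next we solve, on $[0,T]$,
$$\xi_t-\pa_s(A\xi)=-f_2(t,s,Y),\qquad\xi|_{t=0}=0 .$$
Add the viscosity $\gamma\xi_{ss}$ as before. Estimate \eqref{estH} bounds all $s$-derivatives of $\xi$ in $\cH$, and \eqref{estC} then bounds them in $C^0$. By \eqref{K}, the operator $K$ and its $s$-derivatives map $C^k$ to $C^{k+1}$. Differentiating \eqref{estC} thus bounds all $\lambda$-derivatives, by induction. Letting $\gamma\to0$ gives a smooth solution.

Now differentiate the reconstruction of $M+\theta\xi$ at $\theta=0$. We obtain $\dot H,\dot U\in\cS$, and smooth functions $\dot W,\dot\Psi$ on $\Sigma$ with the required vanishing properties. They satisfy $\mathcal L_3\dot V=\mathcal L_4\dot V=0$ everywhere, since $\dot\Psi$ enters only through $Q'(\Psi)\dot\Psi$. By \eqref{recon}, they satisfy $\mathcal L_1\dot V=0$ and $\mathcal L_2\dot V=f_2$ on $\Sigma$. Extend $\dot W$ by the equation $\mathcal L_2\dot V=f_2$, which is algebraic in $\dot W$. Then extend $\dot\Psi$ by the transport equation $\mathcal L_1\dot V=f_1$, with zero initial value.
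\end{proof}

\begin{proof}[Proof of Theorem \ref{thapp}]
Expand $F^\eps(\sum\eps^jV_j)$ in powers of $\eps$. The coefficient of $\eps^j$ is $\mathcal LV_j-f$, where $f$ depends only on $V_0,\dots,V_{j-1}$. It belongs to $\cS$, because $F^\eps(V_\infty)=0$ and $\cS$ is stable under multiplication by $z$. Its first component vanishes at $z=0$, by i) at the previous orders. Lemma \ref{lemlin} thus defines the $V_j$ inductively.

The cut-off produces errors $O(\eps^\infty)$. Hence $F^\eps$, evaluated on \eqref{ansatz}, is $O(\eps^{J+1})$ together with all its derivatives in $(t,s,z)$. We have $R_3=F_1^\eps$, $R_4=F_4^\eps$ and
$$\tilde R:=R_2+\eps^{-1}R_4u_a^\perp=F_2^\eps\tau+\eps^{-1}F_3^\eps n .$$
Taking the curl of $\tilde R$ gives
\begin{equation}\label{mass}
Q(\psi_a)R_1=\eps\curl\tilde R+\pa_tR_4-h_aQ'(\psi_a)R_3 .
\end{equation}
So the derivatives of order $k$ of the residuals are $O(\eps^{J-k})$. This proves ii).

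For iii), let $\mathcal C_k$ be the value of $\pa_t^ku\cdot n$ on $\Gamma$ computed from given data $(h,u)$. For the data $(h_a,u_a)|_{t=0}$ we have $\mathcal C_0=0$. The functions $\mathcal C_1,\dots,\mathcal C_4$ are bounded, in any fixed $C^m$ norm, by an arbitrarily large power of $\eps$ if $J$ is large.

We remove them in turn. For $k$ odd, add $\chi\,\phi(s)d^k/k!$ to $h$. For $k$ even, add $\chi\,\phi(s)d^kn/k!$ to $u$. On $\Gamma$, among the derivatives of order at most $k$, this changes only the $k$-th normal derivative. The normal part of \eqref{RSW} on $\Gamma$ is $\pa_th=-h\pa_d(u\cdot n)+\cdots$, $\pa_tu\cdot n=-\pa_dh+\cdots$. Hence $\mathcal C_0,\dots,\mathcal C_{k-1}$ are unchanged, while $\mathcal C_k$ changes by $(-1)^kh^{\lfloor k/2\rfloor}\phi$. This determines $\phi$. The four steps lose a number of derivatives and a power of $\eps$ that do not depend on $J$. This proves iii).
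\end{proof}

\section{Stability of the approximation}\label{secstab}

Theorem \ref{thmain} follows from Theorem \ref{thapp}, the embedding $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$ and the next statement.

\begin{theorem}\label{thstab}
Let $N\ge N_0$, where $N_0$ is an absolute constant, and let $(h_a,u_a,\psi_a)$ be given by Theorem \ref{thapp}. For small $\eps$, compatible data within $2\eps^N$ of $(h_a,u_a)|_{t=0}$ in $H^5$ give a solution of \eqref{RSW} on $[0,T]$, and
$$\sup_{[0,T]}\|(h-h_a,u-u_a)\|_{W^{2,4}}\le\eps^3 .$$
\end{theorem}

In this section, $\|\cdot\|$ is the norm of $L^2(\Omega)$. Constants $C$ may depend on $N$ and on the profiles, but not on $\eps$. The exponent $\ell$ denotes an \emph{absolute} constant, which may increase from line to line.

Let $(h,u)$ be the local solution and $D=\pa_t+u\cdot\na$. Define $\psi$ and $r$ by
$$D\psi=0,\qquad \psi|_{t=0}=\psi_a|_{t=0},\qquad q=Q(\psi)+r .$$
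Then $\psi\ge0$ and $Dr=0$. Initially $r$ is $O(\eps^N)$ in $L^\infty$ and $O(\eps^{-\ell})$ in $H^3$. In particular $|r|\le C\eps^N$ at all times. Let $T^\eps\le T$ be the supremum of the times up to which the solution exists and
\begin{equation}\label{boot}
\|(h-h_a,\,u-u_a,\,\psi-\psi_a,\,r)\|_{W^{2,4}}\le\eps^3 .
\end{equation}
We shall use the interpolation inequality
\begin{equation}\label{GN}
\|f\|_{W^{2,4}}\le C\|f\|^{1/6}\|f\|_{H^3}^{5/6} .
\end{equation}
It shows that $T^\eps>0$ if $N_0$ is large.

We work on $[0,T^\eps)$. By \eqref{boot} and the equations, the first time derivatives of the four functions in \eqref{boot} are $O(\eps^2)$ in $L^\infty$, and
\begin{equation}\label{low}
\|\na_{t,x}(h,u,\psi,r)\|_{L^\infty}+\|\na^2_{t,x}(h,u,\psi,r)\|_{L^4}\le C\eps^{-\ell}.
\end{equation}
Let $\ZZ$ denote any of the conormal vector fields
$$\pa_t,\qquad\chi\pa_s,\qquad\chi d\,\pa_d,\qquad(1-\chi)\pa_{x_1},\qquad(1-\chi)\pa_{x_2}.$$
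Since $d\pa_d=z\pa_z$, we have
\begin{equation}\label{bounds}
h\ge\delta/2,\qquad |(h,u)|+|\ZZ(h,u)|+\eps|\na\psi|\le C,\qquad |u\cdot n|\le C\eps\ \text{ in the collar}.
\end{equation}

\subsection{$L^2$ estimate for the linearized system}

We linearize at the exact solution, and we keep the vorticity relation as a constraint:
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\pa_t\eta+\dv(hv+\eta u)=f_1,\\
&Dv+v\cdot\na u+\eps^{-1}v^\perp+\na\eta=f_2,\\
&D\varphi+v\cdot\na\psi=f_3,\\
&\curl v=\eps^{-1}\big(q\eta+hQ'(\psi)\varphi\big)+f_4,\qquad v\cdot n|_\Gamma=0 .
\end{aligned}\right.
\end{equation}
Set
$$X=\chi\,c\,\tau,\qquad\omega=\frac{H(c-U)}{\Psi_z}\Big(t,s,\frac d\eps\Big),\qquad\varrho=\big(|Q'(\psi)|+\eps^2\big)^{1/2}.$$
The function $\omega$ is used only where $Q'(\psi)\ne0$. There $\psi\le\frac12$, so $\chi=1$ and $\Psi\le\frac34$ for small $\eps$. The modulated energy is
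$$\cE(\eta,v,\varphi)=\frac12\int_\Omega\Big(h|v|^2+2\eta\,(u-X)\cdot v+\eta^2+h\big(\omega Q'(\psi)+\eps^2\big)\varphi^2\Big).$$

\begin{proposition}\label{propL2}
For small $\eps$, $\cE$ is equivalent to $\|(\eta,v,\varrho\varphi)\|^2$, uniformly in $\eps$. Every solution of \eqref{lin} in $C_tH^1\cap C^1_tL^2$ satisfies
$$\frac{d\cE}{dt}\le C\cE+C\|(f_1,f_2,\varrho f_3,f_4)\|^2 .$$
\end{proposition}

\begin{proof}
By \eqref{R}, which also gives $1-c^2\ge\delta$, we have $h-|u-X|^2\ge\delta/2$ on $\Omega$. Consider a point where $Q'(\psi)\neq0$, and let $\lambda=\psi\in[0,\frac12]$. There $\Psi=\lambda+O(\eps)$, so $z=Y(t,s,\lambda)+O(\eps)$. Applying \eqref{R} at $Y(t,s,\lambda)$ gives $\omega Q'(\psi)\ge C^{-1}|Q'(\psi)|$. This proves the equivalence.

Below, $\mathcal R$ denotes any term bounded by the right-hand side of the claimed inequality. Put
$$m=hv+\eta u,\qquad b=\eta+u\cdot v,\qquad G=\eps^{-1}hQ'(\psi)\varphi+f_4 ,$$
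so that $\curl v=\eps^{-1}q\eta+G$. We have
$$u\cdot\na v+v\cdot\na u=\na(u\cdot v)+(\curl u)v^\perp+(\curl v)u^\perp .$$
The first two equations of \eqref{lin} therefore become
\begin{equation}\label{bern}
\pa_t\eta+\dv m=f_1,\qquad\pa_tv+\na b+\eps^{-1}q\,m^\perp+Gu^\perp=f_2 .
\end{equation}

\emph{Energy.} Multiply these equations by $b$ and $m$. Since $m\cdot n=0$ on $\Gamma$ and $\pa_t(h,u)$ is bounded,
\begin{equation}\label{E1}
\frac d{dt}\,\frac12\int\big(h|v|^2+2\eta\,u\cdot v+\eta^2\big)=-\int Gh\,u^\perp\cdot v+\mathcal R .
\end{equation}

\emph{Momentum.} The derivatives of $X$ are bounded, so \eqref{bern} gives
$$\frac d{dt}\int\eta X\cdot v=\int\Big((m\cdot\na v)\cdot X-\eta X\cdot\na b-\eps^{-1}q\eta\,m^\perp\cdot X-G\eta\,u^\perp\cdot X\Big)+\mathcal R .$$
We use $(m\cdot\na v)\cdot X=(X\cdot\na v)\cdot m+(\curl v)\,m^\perp\cdot X$. The terms containing $q\eta$ cancel. Those containing $G$ add up to $Gh\,v^\perp\cdot X$. What remains is
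$$(X\cdot\na v)\cdot m-\eta X\cdot\na b=\tfrac12hX\cdot\na|v|^2-\tfrac12X\cdot\na\eta^2-\eta\,(X\cdot\na u)\cdot v .$$
The field $X$ is tangent to $\Gamma$, and $X\cdot\na(h,u)$ is bounded by \eqref{bounds}. After integration by parts this expression contributes $\mathcal R$. Thus
\begin{equation}\label{E2}
\frac d{dt}\int\eta X\cdot v=-\int Gh\,X^\perp\cdot v+\mathcal R .
\end{equation}

\emph{Casimir.} We have $DQ'(\psi)=0$. Also $D\omega$ is bounded, because $u\cdot n=O(\eps)$. Using the mass equation and $\eps|\na\psi|\le C$, we get
\begin{equation}\label{E3}
\frac d{dt}\,\frac12\int h\big(\omega Q'(\psi)+\eps^2\big)\varphi^2=-\int h\,\omega Q'(\psi)\,\varphi\,v\cdot\na\psi+\mathcal R .
\end{equation}

Combining \eqref{E1}, \eqref{E2} and \eqref{E3},
$$\frac{d\cE}{dt}=-\int hQ'(\psi)\,\varphi\;v\cdot\Big(\eps^{-1}h(u-X)^\perp+\omega\na\psi\Big)+\mathcal R .$$
Where $Q'(\psi)\ne0$, we have
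$$\eps^{-1}h(u-X)^\perp=\eps^{-1}H(U-c)\,n+O(1),\qquad\omega\na\psi=\eps^{-1}H(c-U)\,n+O(1).$$
The singular parts cancel, and the integral is bounded by $C\|\varrho\varphi\|\,\|v\|$.
\end{proof}

We first apply this to $(\eta,v,\varphi)=(h-h_a,u-u_a,\psi-\psi_a)$. It solves \eqref{lin} with
\begin{gather*}
f_1=\dv(\eta v)-R_1,\qquad f_2=v\cdot\na v-R_2,\qquad f_3=v\cdot\na\varphi-R_3,\\
|f_4|\le C\eps^{-1}\big(|r|+|R_4|+\varphi^2+|\varphi\eta|\big).
\end{gather*}
By \eqref{boot}, these sources are bounded in $L^2$ by $C\cE^{1/2}+C\eps^{N-1}$. Gronwall's lemma gives
\begin{equation}\label{L2}
\|(h-h_a,\,u-u_a,\,\psi-\psi_a,\,r)\|\le C\eps^{N-2}\qquad\text{on }[0,T^\eps).
\end{equation}

\subsection{Estimate of the third derivatives}

Thanks to \eqref{L2}, a rough bound at higher order is enough, provided that its exponent does not depend on $N$.

\begin{proposition}\label{propH3}
On $[0,T^\eps)$, we have $\|(h,u,\psi,r)\|_{H^3}\le C\eps^{-\ell}$.
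\end{proposition}

\begin{proof}
Write $\ZZ^\alpha$ for an ordered product of three conormal fields. Let $\tZ$ denote a conormal field or one of $\eps\pa_{x_1},\eps\pa_{x_2}$, and define $\tZ^\alpha$ likewise. When the equations are differentiated three times, each term without a derivative of order three or more contains at most two second derivatives. By \eqref{low}, all such terms are $O(\eps^{-\ell})$ in $L^2$.

\emph{Step 1: normal derivatives of $h$ and $u$.} In the collar, let $u_n=u\cdot n$. The mass equation, the normal momentum equation and the definition of $q$ express
$$u_n\pa_dh+h\,\pa_du_n,\qquad\pa_dh+u_n\pa_du_n,\qquad\pa_d(u\cdot\tau)$$
through derivatives in $t$ and $s$. By \eqref{bounds}, this system is uniformly invertible. Hence, on all of $\Omega$,
$$\na(h,u)=\sum_\ZZ G_\ZZ(x,h,u)\,\ZZ(h,u)+\eps^{-1}G_0(\eps,x,h,u,q),$$
with smooth functions $G_\ZZ,G_0$. Apply two derivatives to this identity: first two conormal ones, then one conormal and one Cartesian, then two Cartesian ones. Each time, the third derivatives on the right are conormal or have been estimated at the previous stage. Only two derivatives fall on $q=Q(\psi)+r$. We obtain
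\begin{equation}\label{normal}
\|\na^3_{t,x}(h,u)\|\le C\sum_\alpha\|\ZZ^\alpha(h,u)\|+C\eps^{-\ell}.
\end{equation}

\emph{Step 2: transported quantities.} In the collar, $u_a\cdot\na=g^{-1}U_a\pa_s+\eps W_a\pa_d$, and $W_a$ vanishes at $d=0$. So $[\ZZ,u_a\cdot\na]$ is a bounded vector field with normal component $O(d)$. Similarly, $[\eps\pa_{x_i},u_a\cdot\na]$ is bounded, with normal component $O(\eps)$. The contribution of $u-u_a$ is $O(\eps^2)$. Thus, for any function $f$,
\begin{equation}\label{comm}
|[\ZZ,D]f|\le C\sum_{\ZZ'}|\ZZ'f|+C\eps^2|\na f|,\qquad|[\tZ,D]f|\le C\sum_{\tZ'}|\tZ'f| .
\end{equation}
Let $f$ be $\psi$ or $r$. Since $Df=0$, the Leibniz rule gives, for $\tZ^\alpha=\tZ_1\tZ_2\tZ_3$,
\begin{equation}\label{transp}
D\tZ^\alpha f+(\tZ^\alpha u)\cdot\na f=-[\tZ_1,D]\tZ_2\tZ_3f-[\tZ_2,D]\tZ_1\tZ_3f-[\tZ_3,D]\tZ_1\tZ_2f+O_{L^2}(\eps^{-\ell}).
\end{equation}
Consequently
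\begin{equation}\label{transp2}
\|D\tZ^\alpha f\|\le C\sum_\beta\|\tZ^\beta f\|+C\|\na f\|_{L^\infty}\|\na_{t,x}^3u\|+C\eps^{-\ell}.
\end{equation}

\emph{Step 3: conormal derivatives.} Define
$$\eta_\alpha=\ZZ^\alpha h,\qquad v_\alpha=\ZZ^\alpha u-\chi\big((\ZZ^\alpha u)\cdot n-\ZZ^\alpha(u\cdot n)\big)n,\qquad\varphi_\alpha=\ZZ^\alpha\psi .$$
Then $v_\alpha\cdot n=0$ on $\Gamma$. The difference $v_\alpha-\ZZ^\alpha u$ involves at most two derivatives of $u$, with smooth coefficients independent of $\eps$. Set
$$\Lambda^2=\sum_\alpha\cE(\eta_\alpha,v_\alpha,\varphi_\alpha)+\sum_\alpha\int_\Omega h\Big(\eps^2|\tZ^\alpha\psi|^2+\eps^{-2}|\tZ^\alpha r|^2\Big).$$
By \eqref{normal}, $\|\na^3_{t,x}(h,u)\|\le C\Lambda+C\eps^{-\ell}$.

Apply $\ZZ^\alpha$ to \eqref{RSW}, to $D\psi=0$ and to $1+\eps\curl u=(Q(\psi)+r)h$. We find that $(\eta_\alpha,v_\alpha,\varphi_\alpha)$ solves \eqref{lin}. All products of a third derivative with a full gradient $\na(h,u,\psi)$ are contained in the left-hand side of \eqref{lin}.

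The third derivatives of $(h,u)$ that remain in $f_1,f_2,f_4$ have three origins: the commutator $[\ZZ^\alpha,\na]$, the correction $v_\alpha-\ZZ^\alpha u$, and the Leibniz terms in which exactly one field $\ZZ$ falls on a coefficient. Their coefficients are bounded, by \eqref{bounds}. The only other third derivative is $\eps^{-1}h\ZZ^\alpha r$, in $f_4$. Hence
$$\|(f_1,f_2,f_4)\|\le C\Lambda+C\eps^{-\ell}.$$
By \eqref{transp} and the first inequality in \eqref{comm},
$$\|\varrho f_3\|\le C\sum_\beta\big(\|\varrho\ZZ^\beta\psi\|+\eps\|\tZ^\beta\psi\|\big)+C\eps^{-\ell}\le C\Lambda+C\eps^{-\ell}.$$

We estimate the first sum in $\Lambda^2$ by Proposition \ref{propL2}. For the second sum we use $\frac d{dt}\int hf^2=2\int hfDf$ and \eqref{transp2}, with $\eps|\na\psi|+\eps^{-1}|\na r|\le C$. This gives
$$\frac d{dt}\Lambda^2\le C\Lambda^2+C\eps^{-\ell}.$$
At $t=0$ the equations give $\Lambda\le C\eps^{-\ell}$. The same bound then holds on $[0,T^\eps)$, and it implies the proposition.
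\end{proof}

\subsection{Proof of Theorem \ref{thstab}}

The approximate solution is $O(\eps^{-3})$ in $H^3$. By \eqref{GN}, \eqref{L2} and Proposition \ref{propH3}, the left-hand side of \eqref{boot} is at most $C\eps^{(N-2-5\ell)/6}$ on $[0,T^\eps)$. Take $N_0=5\ell+26$. This quantity is then at most $C\eps^4$, which improves \eqref{boot} for small $\eps$. Moreover, the $H^3$ norm stays bounded and $h\ge\delta/2$, so the solution extends beyond $T^\eps$. Hence $T^\eps=T$. \qed

\section{Further results and remarks}\label{secfur}

We now prove Theorem \ref{thinst}. The mechanism is the emission of gravity waves by a fast current, studied numerically and asymptotically for other profiles in \cite{Sat,DV}.

Here $\eps=1$, $a>3$, $z=x_2$, $U=ae^{-z}$ and $H=1+U$. For perturbations $w=(\eta,v)$ with $\curl v=\eta$, that is with $q\equiv1$, system \eqref{RSW} reads
\begin{equation}\label{pert}
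\pa_tw=\mathsf Lw+\mathsf N(w),\qquad\mathsf Lw=-\big(\dv m,\ m^\perp+\na b\big),\qquad\mathsf N(w)=-\big(\dv(\eta v),\ \eta v^\perp+\tfrac12\na|v|^2\big),
\end{equation}
where $m=Hv+\eta Ue_1$ and $b=\eta+Uv_1$. For any $w$, both $\mathsf Lw$ and $\mathsf N(w)$ satisfy the constraint: the curl of the second component equals the first component. A \emph{$k$-mode} is a function $e^{ikx_1}\hat w(z)$, with $\hat w$ smooth and rapidly decaying, and $\hat v_2(0)=0$.

\subsection{Linear instability beyond the threshold}

\begin{lemma}\label{leminst}
For some $k>0$, there is a nonzero $k$-mode with $\mathsf Lw=\mu w$ and $\re\mu>0$.
\end{lemma}

\begin{proof}
Let $U_c=U-c$ and $\Theta=H/(H+k^2)$. For real $c$, define on $H^1(0,\infty)$ the quadratic form
\begin{align*}
\mathcal T_{k,c}[y]&=\int_0^\infty\Big(\Theta\,|y'-U_cy|^2+(H-U_c^2)|y|^2\Big)dz\\
&=\int_0^\infty\big(\Theta|y'|^2+\mathcal V_c|y|^2\big)dz+(\Theta U_c|y|^2)(0),
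\end{align*}
where
$$\mathcal V_c=H-(1-\Theta)U_c^2+(\Theta U_c)'=\mathcal V_c^\infty+O(e^{-z}),\qquad\mathcal V_c^\infty=1-\frac{c^2k^2}{1+k^2}.$$
The essential spectrum of the associated operator is $[\mathcal V_c^\infty,\infty)$. Thus $\mathcal T_{k,c}\ge0$ implies $c^2\le1+k^{-2}$.

Let $\mathcal K$ be the set of $k>0$ such that $\mathcal T_{k,c}\ge0$ for some real $c$. It is closed in $(0,\infty)$. It contains all small $k$, because
$$\mathcal T_{0,0}[y]=\int(|y'|^2+|y|^2)+a|y(0)|^2$$
is coercive. It contains no large $k$. Indeed $a>3$ gives $a-1>\sqrt{1+a}$. So, for large $k$ and $c^2\le1+k^{-2}$, the function $H-U_c^2$ is uniformly negative near $z=0$, while $\Theta=O(k^{-2})$.

Let $k_*=\max\mathcal K$, and choose $c_*$ with $\mathcal T_{k_*,c_*}\ge0$. By maximality, $\mathcal T_{k_*,c}$ is coercive for no real $c$.

We claim that $\mathcal V^\infty_{c_*}>0$. Suppose that it vanishes, and take $c_j\to c_*$ with $|c_j|<|c_*|$. Since $\mathcal V_{c_j}^\infty>0$ and coercivity fails, there are $y_j$ with $\|y_j\|_{L^2}=1$ and $\mathcal T_{k_*,c_j}[y_j]\le0$. They are bounded in $H^1$, and
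$$0\ge\mathcal T_{k_*,c_j}[y_j]-\mathcal T_{k_*,c_*}[y_j]\ge|c_j-c_*|\Big(C^{-1}-C\int e^{-z}|y_j|^2-C|y_j(0)|^2\Big).$$
A weak limit $y\in H^1$ is therefore nonzero. By lower semicontinuity, $\mathcal T_{k_*,c_*}[y]=0$. So $(\Theta y')'=\mathcal V_{c_*}y$, with $\mathcal V_{c_*}=O(e^{-z})$. Integrating twice from infinity gives $\sup_{[z,\infty)}|y|\le Ce^{-z}\sup_{[z,\infty)}|y|$. Hence $y$ vanishes for large $z$, and so everywhere. This contradiction proves the claim.

Thus $0$ is the lowest eigenvalue of $\mathcal T_{k_*,c_*}$, and it is simple and isolated. The second expression of the form is holomorphic in $c$. By analytic perturbation theory \cite{Kato}, this eigenvalue continues to a function $E(k,c)$, continuous in $(k,c)$ and holomorphic in $c$ near $(k_*,c_*)$. For real $c$ it is the lowest eigenvalue.

The function $E(k_*,\cdot)$ is not identically zero, because $\mathcal T_{k_*,c}[y]$ is strictly concave in $c$ for $y\neq0$. By Hurwitz's theorem, $E(k,\cdot)$ has a zero $c$ near $c_*$ when $k$ is slightly larger than $k_*$. This zero is not real, since $k\notin\mathcal K$. After conjugation we may assume $\operatorname{Im}c>0$.

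Let $y$ be the corresponding eigenfunction, which decays exponentially. Then $P=-\Theta(y'-U_cy)$ satisfies
$$P'+U_cP+(H-U_c^2)y=0,\qquad P(0)=0 .$$
Set $\mu=-ikc$ and
$$\hat\eta=P-U_cy,\qquad\hat v_1=y,\qquad\hat v_2=ikP/H .$$
The equation for $P$ is the mass equation in $\mathsf Lw=\mu w$. The definition of $\hat\eta$ is the first momentum equation. The definition of $P$ is the constraint $\curl v=\eta$. Since $\mathsf Lw-\mu w$ satisfies the constraint and $k\ne0$, its last component vanishes too. Finally $\re\mu=k\operatorname{Im}c>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thinst}}

We follow Grenier's method \cite{Gre00}. An eigenmode with $\mu\ne0$ satisfies the constraint, so it solves the usual linearization of \eqref{RSW}. The standard $L^2$ estimate then shows that the supremum $\beta_*$ of $\re\mu$, over all eigenmodes and all $k\in\R$, is finite. By Lemma \ref{leminst}, $\beta_*>0$.

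Choose an eigenmode $w_{10}$, with wave number $k$ and eigenvalue $\mu$, such that $\beta:=\re\mu>\beta_*/2$. We have $k\ne0$: for $k=0$ the eigenvalue problem reduces to $-m_2''+(1+\mu^2/H)m_2=0$ with $m_2(0)=0$, which forces $\mu^2<0$. Let $L=2\pi/|k|$.

If $\re\mu'>\beta_*$ and $k'\in\R$, then $\mu'-\mathsf L$ is invertible on $k'$-modes. Indeed, the first momentum equation gives $v_1$ in terms of $b$, $m_2$ and the source. The other two equations then form a first order system in $z$ for $(b,m_2)$. Its matrix converges exponentially to a matrix with eigenvalues $\pm(1+k'^2+\mu'^2)^{1/2}$, which are not purely imaginary. So the system has a rapidly decaying solution, and the decaying homogeneous solutions form a line. A nonzero one has $m_2(0)\ne0$, because $\mu'$ is not an eigenvalue. The boundary condition can therefore be met.

Take $w_{01}=\overline{w_{10}}$, and look for
$$w^{app}=\sum_{1\le j+l\le J}\theta^{j+l}e^{(j\mu+l\bar\mu)t}w_{jl},$$
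where $w_{jl}=\overline{w_{lj}}$ is a $(j-l)k$-mode. For $j+l\ge2$, equation \eqref{pert} prescribes $(j\mu+l\bar\mu-\mathsf L)w_{jl}$ in terms of lower modes. This can be solved, since $(j+l)\beta>\beta_*$. The function $w^{app}$ is real and satisfies the constraint. With $\xi(t)=\theta e^{\beta t}\le1$, it solves \eqref{RSW} up to an error $O(\xi^{J+1})$, with all derivatives, in $L^2(\Pi)$.

As in the proof of Theorem \ref{thapp} iii), we correct $w^{app}(0)$ by $O(\theta^{J+1})$ to get compatible data. Let $w$ be the exact solution, and let $e(t)$ be the sum of the squared $L^2$ norms of the space-time derivatives of $w-w^{app}$ of order at most $3$. While $e$ is small and $\xi$ is smaller than a constant depending on $J$, the classical $H^3$ estimate for the Euler system with a wall \cite{Sch86,Gues} reads
$$e(t)\le C_0\int_0^te\,dt'+C_J\,\xi(t)^{2J+2}.$$
Here $C_0$ does not depend on $J$, since $w^{app}$ and its derivatives up to order $5$ are then bounded by $1$.

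Fix $J$ with $(2J+2)\beta>C_0$. Gronwall's lemma gives $e\le C\xi^{2J+2}$. The solution therefore exists until $\xi$ reaches a small value $\xi_0$ independent of $\theta$. At that time $T_\theta=\beta^{-1}\log(\xi_0/\theta)$,
$$\|w(T_\theta)\|_{L^\infty}\ge C^{-1}\xi_0-C\xi_0^2=:\delta_0>0 .$$
This proves Theorem \ref{thinst}. \qed

\subsection{Scope of the results}

Theorem \ref{thmain} concerns prepared data, an interior at rest to leading order, and times at which the coastal current is smooth. It does not describe the Kelvin bores that appear after breaking. These create potential vorticity and act on the interior flow; see \cite{Ven} for a formal model. Theorem \ref{thinst} shows that the first inequality in \eqref{R} gives the correct threshold for uniform Kelvin waves. We do not claim that \eqref{R} is necessary for general currents.

\end{document}
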